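\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ub}{\underline u}
\newcommand{\bphi}{\bar\phi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic equations without a rank condition]
{Convergence of fully non-linear parabolic equations on Hermitian manifolds without a rank condition}
\author{Claude}
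\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove long time existence and smooth convergence for concave parabolic equations on compact Hermitian manifolds given by symmetric functions of partial Laplacians, or more generally of the eigenvalues of $(K,K)$ forms. The coefficients may depend on the solution, and non-linearly on its gradient. We show that the rank condition of earlier work can be replaced by a weak Ma--Trudinger--Wang type condition. This covers all Hessian operators, including the determinant. Examples show that the latter condition cannot be omitted, and that linear growth in the gradient cannot be replaced by any higher power.

{\em Mathematical Subject Classification (MSC2020):} 35K55, 53C55, 58J35.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$ with $\int_M\omega^n=1$. Fix $1\le K\le n$ and put $N=\binom nK$, $m=NK/n$. We are concerned with the flow
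\begin{equation}\label{flow}
\begin{aligned}
&\frac{\partial\phi}{\partial t}=f(\Lambda(Z[\phi]))-\psi[\phi],\qquad \phi(\cdot,0)=\phi_0\in C^\infty(M),\\
&Z[\phi]=X[\phi]+\ddb\phi\wedge\frac{\omega^{K-1}}{(K-1)!}.
\end{aligned}
\end{equation}
Here $X[\phi]=X(z,\phi,d\phi)$ and $\psi[\phi]=\psi(z,\phi,d\phi)$, where the real $(K,K)$ form $X(z,r,p)$ and the function $\psi(z,r,p)$ are smooth. A real $(K,K)$ form $Z$ is a Hermitian form on the rank $N$ bundle $E=\bigwedge^KT^{1,0}M$, and $\Lambda(Z)$ denotes its eigenvalues with respect to $\omega^K/K!$. When
\begin{equation}\label{partial}
X=\chi\wedge\omega^{K-1}/(K-1)!
\end{equation}
for a $(1,1)$ form $\chi(z,r,p)$, these are the sums of $K$ eigenvalues of $\chi+\ddb\phi$. In that case \eqref{flow} is the equation of George \cite{G21}, whose elliptic version appears in \cite{GGQ}. The general form is due to George--Guan \cite{GG}.

Both \cite{G21} and \cite{GG} assume that the tangent cones at infinity of the level sets of $f$ have rank at least $N-m+1$. This makes the equation uniformly parabolic up to a scalar factor. For the Hessian operator $\sigma_k$ it means $k\le m$, so the determinant is excluded whenever $K<n$. Both papers treat convergence only for $X$ and $\psi$ independent of $\phi$, and \cite{G21} asks whether dependence on $\phi$ can be allowed. We address both restrictions, under the following assumptions.

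\medskip
\noindent\textbf{Assumptions on $f$:} As in \cite{CNS}, $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\subsetneq\mathbb R^N$ containing the positive cone, and
\begin{equation}\label{f}
f_i\ge0,\qquad f\text{ is concave},\qquad \lim_{s\to\infty}f(s\Lambda)=\sup_\Gamma f\quad(\Lambda\in\Gamma).
\end{equation}
We call $Z$ \emph{admissible} if $\Lambda(Z)\in\Gamma$, and $\phi$ admissible if $Z[\phi]$ is. We assume that $\phi_0$ is admissible. Write $F(Z)=f(\Lambda(Z))$, $\one=(1,\dots,1)$, and $\be=(1,\dots,1,0,\dots,0)$ with $m$ entries equal to $1$.

\medskip
\noindent\textbf{Assumptions on $\psi$ and $X$:} Let $\cI$ be a closed interval containing the values of $\phi$ for as long as the admissible solution exists. One may take $\cI=\mathbb R$; see Remark \ref{barriers} for bounded $\cI$. All conditions below are imposed for $r\in\cI$ only. We assume that $X$, $\psi$ and each of their derivatives are bounded when $p$ is bounded, and that
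\begin{equation}\label{growth}
\begin{gathered}
|D_pX|+|D_p\psi|\le C,\qquad |\nabla_zX|+|\nabla_z\psi|\le C(1+|p|),\\
|X_r|+|\psi_r|\le\mu(r),\qquad \mu\in L^1(\cI)\cap L^\infty(\cI).
\end{gathered}
\end{equation}
As in \cite{G21}, we require
\begin{equation}\label{mono}
\tr\big(F'(Z)X_r(z,r,p)\big)\le\psi_r(z,r,p)
\end{equation}
for every admissible $Z$ of the form $X(z,r',p')+\chi\wedge\omega^{K-1}$. This holds if $X_r\le0\le\psi_r$.

Let $a^-\le0\le a^+$ be the endpoints of the smallest interval containing $0$ and the values of $F(Z[\phi_0])-\psi[\phi_0]$. To keep the flow non-degenerate we assume both of the following:
\begin{equation}\label{level}
\begin{aligned}
&\sup_{\partial\Gamma}f=-\infty&&\text{or}\qquad \sup_{\partial\Gamma}f<\inf\psi+a^-;\\
&\lim_{s\to\infty}f(s\one)/s>0&&\text{or}\qquad \sup\psi+a^+<\sup_\Gamma f.
\end{aligned}
\end{equation}
This is automatic for $f=\log\sigma_k$ and bounded $\psi$.

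For a real covector $q$, let $\iota_q$ be contraction with $q^{1,0}$. The condition that replaces the rank condition is
\begin{equation}\label{mtw}
\big(D_p^2X(q,q)\,\xi,\xi\big)\le0\qquad\text{whenever }\xi\in E,\ \iota_q\xi=0 .
\end{equation}
In the case \eqref{partial}, it says that the trace of $\chi$ on each complex $K$-plane is concave in $p$ along the covectors annihilating that plane. For $K=1$ this is a complex analogue of the weak form of the condition of Ma--Trudinger--Wang \cite{MTW}. It holds if $X$ is affine or concave in $p$.

\begin{theorem}\label{main}
Assume \eqref{f}--\eqref{level} and one of the following.
\begin{itemize}
\item[(A)] $\be\in\Gamma$.
\item[(B)] $f(\one+s\be)\to+\infty$ as $s\to\infty$, $X$ satisfies \eqref{mtw}, and $\psi$ is convex in $p$. Moreover, there are $\ub\in C^\infty(M)$ and $\theta_0>0$ such that
\[\Lambda\Big(X(z,r,d\ub)+\ddb\ub\wedge\frac{\omega^{K-1}}{(K-1)!}\Big)-\theta_0\one\in\Gamma\quad(z\in M,\ r\in\cI).\]
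\end{itemize}
Then \eqref{flow} has a smooth admissible solution on $M\times[0,\infty)$. As $t\to\infty$, $\phi_t$ converges in $C^\infty$ to a constant $a$, and $\bphi=\phi-\int_M\phi\,\omega^n$ converges in $C^\infty$ to a function $u$. Exactly one of the following occurs.
\begin{itemize}
\item[(i)] $a=0$, and $\phi$ converges to an admissible solution of $F(Z[\phi_\infty])=\psi[\phi_\infty]$.
\item[(ii)] $\phi\to+\infty$ or $\phi\to-\infty$ uniformly, and $u$ is an admissible solution of
\begin{equation}\label{limit}
F(Z^\pm[u])=\psi^\pm[u]+a,
\end{equation}
where $X$ and $\psi$ have been replaced by their limits as $r\to\pm\infty$.
\end{itemize}
\end{theorem}

The rank condition implies (A); see Remark \ref{rank}. Thus case (A) answers the question in \cite{G21} for data satisfying \eqref{growth} and \eqref{level}, and case (B) removes the rank condition. If $X$ is independent of $r$, then $\ub=\phi_0$ can be used in (B). In particular we obtain the following.

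\begin{corollary}\label{cor}
Let $1\le k\le N$, $f=\log\sigma_k$ on the G\aa rding cone $\Gamma_k$, and $\psi\in C^\infty(M)$. Let $X=X(z,p)$ satisfy \eqref{growth} and \eqref{mtw}; for instance, let $X$ be affine in $p$. Then \eqref{flow} has a global solution for every admissible $\phi_0$, and $\bphi$ converges smoothly to an admissible solution of
\[\sigma_k(\Lambda(Z[u]))=e^{\psi+a}.\]
The pair $(u,a)$ is unique, subject to $\int_Mu\,\omega^n=0$.
\end{corollary}

\begin{remark}
The theorem of \cite{G21} (we refer to the version of December 2021) is stated for subquadratic growth in $p$, and with $\sup_{\partial\Gamma}f<\inf\psi$ in place of the first line of \eqref{level}. Similar hypotheses appear in \cite{GG}. Examples \ref{ex1} and \ref{ex3} show that these weaker hypotheses do not suffice, even under the rank condition. Example \ref{ex2} shows that \eqref{mtw} cannot be omitted from (B).
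\end{remark}

We recall what was known without the rank condition. For $(1,1)$ forms without gradient terms, the elliptic and parabolic theories are due to Sz\'ekelyhidi \cite{Sz} and Phong--T\^o \cite{PT}, the latter following Gill \cite{Gill}. They also treat operators, such as that of the $J$-flow, which satisfy neither (A) nor (B); we do not. Special linear gradient terms occur in the Gauduchon conjecture \cite{STW} and its parabolic version \cite{Zh}. Huang--Zhang \cite{HZ} treated elliptic equations for $(1,1)$ forms with arbitrary linear gradient terms. For non-linear gradient terms, Guan--Nie \cite{GN} obtained second order estimates under a strict Ma--Trudinger--Wang condition, or under concavity together with a further structure condition. For $(K,K)$ forms, George \cite{G24} solved the determinant equation on K\"ahler manifolds without gradient terms.

To our knowledge, Corollary \ref{cor} is new for non-linear $X$ even when $K=1$ and $k=n$. For $1<K<n-1$ and $k>m$ it appears to be new, also as an elliptic existence theorem, already for general affine $X$. This includes the equation in Aeppli cohomology classes proposed in \cite{GG}.

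Our main tool is Lemma \ref{rot}, obtained by differentiating the equation in a rotating unitary frame. It applies to both the gradient and the real Hessian, and does not require $X$ to be of the form \eqref{partial}. Estimating the real Hessian follows \cite{CTW,CHZ,HZ}, and the lemma replaces the case analysis of third order terms in those papers. The strategy for the gradient estimate is that of Guo--Song \cite{GS}, who treated elliptic equations for $(1,1)$ forms without gradient terms: one proves compactness in $C^0$ and then compares with a nearby solution.

Sections \ref{P} and \ref{E} collect the properties of the linearized operator. The second order and gradient estimates are derived in Sections \ref{S} and \ref{G}. Theorem \ref{main} is proved in Sections \ref{L} and \ref{C}, and Section \ref{X} contains the examples.

\section{Preliminaries}\label{P}

We use real notation. Let $g=\langle\cdot,\cdot\rangle$ be the Riemannian metric, $\nabla$ its Levi-Civita connection, and $J$ the complex structure. We identify covectors with vectors, forms with endomorphisms, and $T^{1,0}M$ with $(TM,J)$, whose Hermitian product is written $(\cdot,\cdot)$.

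A complex linear endomorphism $A$ of $T_zM$ induces a derivation $D_A$ of $E_z$. For $A=q_1q_2^*:\xi\mapsto(\xi,q_2)q_1$ we have $D_A=q_1\wedge\iota_{q_2}$, with $\iota_q$ normalized as the adjoint of $q\wedge$. If $|q|=1$, then $\Pi_q=q\wedge\iota_q$ is the orthogonal projection of rank $m$ with kernel $\ker\iota_q$.

For a real symmetric $H$ put $\pi H=\frac12(H-JHJ)$. The form $\ddb u$ corresponds to $\pi\nabla^2u$ up to a term linear in $du$. Hence
\[Z[u]=D_{\pi\nabla^2u}+Y(z,u,\nabla u),\]
where $Y-X$ is linear in $p$ and independent of $r$. In particular $Y$ satisfies \eqref{growth} and \eqref{mono}, and it satisfies \eqref{mtw} if $X$ does.

The admissible endomorphisms form an open convex cone $\cG$, on which $F$ is smooth, concave and unitarily invariant, with $F'\ge0$ (see \cite{CNS}). For $Z,Z'\in\cG$ we have $\tr Z>0$ and
\begin{equation}\label{conc}
\begin{gathered}
F(Z')\le F(Z)+\tr F'(Z)(Z'-Z),\\
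\tr F'(Z)Z'\ge0,\qquad F(Z+Z')\ge F(Z).
\end{gathered}
\end{equation}
The second inequality follows from the first by replacing $Z'$ with $sZ'$ and letting $s\to\infty$. The third follows from the second.

Given $Z\in\cG$, let $\xi_\alpha$ be an orthonormal eigenbasis of $F'=F'(Z)$, with eigenvalues $f_\alpha$. Define a symmetric endomorphism $P$ of $T_zM$ by
\[\tr(PH)=\tr(F'D_{\pi H})\qquad\text{for all symmetric }H.\]
It commutes with $J$. Since $\pi(q\otimes q)=\frac12qq^*$,
\begin{equation}\label{Pdef}
|q|_P^2:=\langle Pq,q\rangle=\frac12\sum_\alpha f_\alpha|\iota_q\xi_\alpha|^2,\qquad \tau^2:=\tr P=K\sum_\alpha f_\alpha .
\end{equation}
Let $P_0$ be the least eigenvalue of $P$. For a real endomorphism $A$ put $|A|_P^2=\tr(PA^TA)$.

\begin{lemma}\label{ell}
If $F(Z)<\sup f$, then $P_0>0$. In case (A), $P_0\ge c\tau^2$ for a constant $c>0$ depending only on $\Gamma$ and $K$.
\end{lemma}

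\begin{proof}
By concavity $\tau>0$. Let $|q|=1$. In case (A), $\Pi_q-c\,\Id\in\cG$ for a fixed $c>0$, so $2|q|_P^2=\tr F'\Pi_q\ge c\tr F'$. In case (B), apply the first inequality in \eqref{conc} to $Z'=\Id+s\Pi_q$ and let $s\to\infty$.
\end{proof}

\begin{remark}\label{rank}
By \cite[Section 2]{GGQ}, if the tangent cone at infinity of $\{f=\sigma\}$ has rank at least $N-m+1$, then the $m$ smallest $f_i$ have sum at least $c\sum f_i$ on that level set, for some $c>0$. Thus $Df\cdot(\be-c\one)\ge0$ there. So $\be-c\one$ is a recession direction of the convex set $\{f\ge\sigma\}$ and lies in $\overline\Gamma$, which gives (A). This way of reading ellipticity from the cone is due to Yuan \cite{Yu}.
\end{remark}

\section{Estimate for $\phi_t$}\label{E}

By \eqref{level} and Lemma \ref{ell}, the equation is parabolic at $\phi_0$. Let $[0,T)$ be the maximal interval of existence of the admissible solution. From now on $F'$ and $P$ are evaluated at $Z[\phi]$, and $C,c$ denote positive constants depending on the data but not on $T$. Keeping $F'$ fixed, put
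\[\cH(z,r,p)=\tr(F'Y(z,r,p))-\psi(z,r,p).\]
By \eqref{mono}, $\cH$ is non-increasing in $r$. With $b=D_p\cH(z,\phi,\nabla\phi)$, define
\[\cL v=\tr(P\nabla^2v)+\langle b,\nabla v\rangle .\]

\begin{proposition}\label{time}
On $M\times[0,T)$ we have $a^-\le\phi_t\le a^+$, $P_0>0$, $\tau^2\ge c$ and $|b|\le C\tau^2$.
\end{proposition}

\begin{proof}
Differentiating \eqref{flow} in $t$ gives
\begin{equation}\label{lin}
(\partial_t-\cL)\phi_t=\cH_r\,\phi_t,\qquad \cH_r\le0,
\end{equation}
so the maximum principle bounds $\phi_t$. By \eqref{conc},
\[f(s\one)\le\psi[\phi]+\phi_t+s\tr F'\qquad(s>0).\]
Either alternative in the second line of \eqref{level} now gives $\tau^2\ge c$ and $F(Z[\phi])<\sup f$. The rest follows from Lemma \ref{ell} and \eqref{growth}.
\end{proof}

We often use $1\le C\tau^2$ without comment. The next lemma is the only place where \eqref{mtw} enters.

\begin{lemma}\label{taylor}
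For $r\in\cI$ and all $p,q$,
\[\cH(z,r,p+q)-\cH(z,r,p)-\langle D_p\cH(z,r,p),q\rangle\le C\tau|q|_P .\]
If $|p|\le R$ and $|q|=1$, then $D_p^2\cH(q,q)\le C_R\,\tau|q|_P$.
\end{lemma}

\begin{proof}
In case (A) the left sides are at most $C\tau^2|q|$ and $C_R\tau^2$, and $\tau|q|\le C|q|_P$.

In case (B), $\psi$ contributes a non-positive amount. Let $q\ne0$ and let $A$ be either $Y(p+q)-Y(p)-D_pY(p)q$ or $D_p^2Y(q,q)$. Then $|A|\le C|q|$, with $C=C_R$ in the second case, and $A\le0$ on $\ker\iota_q$ by \eqref{mtw}. A unit vector $\xi\in E$ has distance $|\iota_q\xi|/|q|$ from $\ker\iota_q$. Hence $(A\xi,\xi)\le C|\iota_q\xi|$. By \eqref{Pdef} and the Cauchy--Schwarz inequality,
\[\tr F'A\le C\sum f_\alpha|\iota_q\xi_\alpha|\le C\tau|q|_P.\qedhere\]
\end{proof}

For $w\in C^2(M)$ put $Z_w=D_{\pi\nabla^2w}+Y(z,\phi,\nabla w)$. Lemma \ref{taylor}, \eqref{conc} and the equation give, for every $Z'\in\cG$,
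\begin{equation}\label{base}
\begin{aligned}
\cL(w-\phi)\ge{}&\tr F'(Z_w-Z')+F(Z')-\psi(z,\phi,\nabla w)\\
&-\phi_t-C\tau|\nabla(w-\phi)|_P .
\end{aligned}
\end{equation}
Take $w=\phi(\cdot,t')$ and $Z'=Z[w]$. The first three terms on the right then sum to $\phi_t(\cdot,t')+\cH(z,\phi,\nabla w)-\cH(z,w,\nabla w)$. By \eqref{growth} and \eqref{mono},
\begin{equation}\label{slices}
\cL(w-\phi)\ge-C-C\tau^2\int_w^{\max(w,\phi)}\mu(r)\,dr-C\tau|\nabla(w-\phi)|_P .
\end{equation}

Set $\ub=0$ in case (A), and in both cases let $v=\ub-\bphi$. The following is a version of the subsolution alternative of \cite{Gu,Sz}.

\begin{lemma}\label{sub}
There are $\theta,C>0$ such that, for every $\kappa\ge0$ and some $R=R(\kappa)$,
\[\cL v\ge\theta\tau^2+\kappa-RP_0-C\tau|\nabla v|_P .\]
\end{lemma}

\begin{proof}
We use \eqref{base} with $w=\ub$. In case (A) take $Z'=\Id$. This gives $\cL v\ge-C\tau^2-C\tau|\nabla v|_P$, which suffices because $P_0\ge c\tau^2\ge c'$.

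In case (B) take a unit vector $q$ with $|q|_P^2=P_0$, and let $Z'=Z_{\ub}-\frac{\theta_0}2\Id+s\Pi_q$. Then
\[\tr F'(Z_{\ub}-Z')=\frac{\theta_0}{2K}\tau^2-2sP_0 .\]
Since $Z_{\ub}-\theta_0\Id\in\cG$, \eqref{conc} gives $F(Z')\ge f(\frac{\theta_0}2\one+s\be)$. This tends to $+\infty$ with $s$, by (B) and concavity. Choose $s$ large in terms of $\kappa$.
\end{proof}

The last term in Lemma \ref{sub} is removed by exponentiating, as in \cite{JTY}.

\begin{lemma}\label{weight}
Suppose $|v|\le s_0$ on $M\times[0,T)$, and let $C_1\ge1$. There is $L\ge1$ such that the bounded function $\eta=e^{L(v+s_0)}$ has the following property. For every $\kappa\ge0$ there is $R$ with
\[\cL\eta-|\eta_t|\ge C_1\tau^2+C_1\tau|\nabla\eta|_P+\kappa-RP_0 .\]
\end{lemma}

\begin{proof}
We have $\cL\eta-|\eta_t|=L\eta(\cL v-|v_t|+L|\nabla v|_P^2)$, and $v_t$ is bounded. Choose $L\ge\max(1,2C_1/\theta)$ so large that
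\[L|\nabla v|_P^2+\tfrac\theta2\tau^2\ge(C+C_1)\tau|\nabla v|_P,\]
where $C$ is the constant of Lemma \ref{sub}. Apply that lemma with $\kappa+\sup|v_t|$, and use $1\le\eta\le e^{2Ls_0}$.
\end{proof}

\section{Second Order Estimates}\label{S}

Write $H=\nabla^2\phi$, and let $W$ be its largest eigenvalue. Since $\tr Z[\phi]>0$,
\begin{equation}\label{lap}
\Delta\phi\ge-C(1+|\nabla\phi|).
\end{equation}
So an upper bound for $W$ bounds $|H|$ once the gradient is bounded. Part (a) of the next lemma is needed in Section \ref{G}.

\begin{lemma}\label{rot}
Fix $(z_0,t_0)$ and $V,\zeta\in T_{z_0}M$ with $|V|=1$. Put
\[\cE=\tau^2+\tau|\zeta|_P+|\zeta|^2\tau|V|_P .\]

\emph{(a)} Suppose $\nabla\phi=\rho V$ at $(z_0,t_0)$, with $\rho\ge1$. There is a smooth local function $h\le|\nabla\phi|$, with equality at $(z_0,t_0)$, such that at this point
\[(\cL-\partial_t)\log h\ge-2|\nabla\log h-\zeta|_P^2-C\cE .\]

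\emph{(b)} Suppose $HV=WV$ and $W\ge(1+|\zeta|)^2$ at $(z_0,t_0)$. There is a smooth local function $h\le W$, with equality at $(z_0,t_0)$, such that at this point
\[(\cL-\partial_t)\log h\ge-2|\nabla\log h-2\zeta|_P^2-C\cE-C\tau|H|_P .\]

The constants are independent of $\zeta$. In (b) they also depend on a bound for $|\nabla\phi|$.
\end{lemma}

\begin{proof}
\emph{Step 1: the rotating frame.} Trivialize $TM$ near $z_0$ by Levi-Civita transport along radial geodesics, and let $\gamma(s)=\exp_{z_0}(sV)$. In this trivialization, Chern parallel transport along $\gamma$ is a path $\Theta_0(s)$ of orthogonal maps with bounded derivatives. It carries $J(z_0)$ to $J(\gamma(s))$. Put
\[S_1=\zeta V^*-V\zeta^*,\qquad\Theta(s)=\Theta_0(s)e^{sS_1},\qquad S=\Theta'(0).\]
Then $S$ is skew, $|S-S_1|\le C$, and $|\Theta''(0)|\le C(1+|\zeta|)^2$. In real terms,
\[S_1\xi=\langle\xi,V\rangle\zeta+\langle\xi,JV\rangle J\zeta-\langle\xi,\zeta\rangle V-\langle\xi,J\zeta\rangle JV .\]
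Let $d=\tau+|\zeta||V|_P$. Since $P$ commutes with $J$,
\[|SV-\zeta|_P\le Cd,\qquad|S|_P\le\sqrt2\,|\zeta|_P+Cd .\]
Also $d^2+d|\zeta|_P\le C\cE$, because $|V|_P\le\tau$ and $|\zeta|_P\le\tau|\zeta|$. Therefore
\begin{equation}\label{Sest}
|SV-\zeta|_P^2\le C\cE,\qquad|S|_P^2\le2|SV|_P^2+C\cE,\qquad\tau|S|_P\le C\cE .
\end{equation}
The skew-Hermitian map $D=D_{S_1}=\zeta\wedge\iota_V-V\wedge\iota_\zeta$ satisfies $|D\xi|\le|\zeta||\iota_V\xi|+|\iota_\zeta\xi|$. So for Hermitian $A$, by \eqref{Pdef},
\begin{equation}\label{comm}
|\tr F'[A,D]|\le2|A|\sum f_\alpha|D\xi_\alpha|\le C|A|\cE .
\end{equation}

\emph{Step 2: differentiating the equation.} Let $H(s)$ be the Hessian at $\gamma(s)$, and write $\dot H=\nabla_VH$, $\ddot H=\nabla_V\nabla_VH$. Let $Y(s)$ be $Y[\phi]$ at $\gamma(s)$, pulled back by $\bigwedge^K\Theta_0(s)$, and let $\psi(s)=\psi[\phi](\gamma(s))$. Unitary invariance gives
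\begin{equation}\label{along}
\phi_t(\gamma(s))+\psi(s)=F\big(D_{\pi(\Theta^TH(s)\Theta)}+e^{-sD}Y(s)e^{sD}\big).
\end{equation}
At $s=0$, the first two covariant derivatives of $\nabla\phi$ along $\gamma$ are $HV$ and $\dot HV$. By \eqref{growth},
\[\tr F'Y'-\psi'=\langle b,HV\rangle+O\big((1+|\nabla\phi|)\tau^2\big),\qquad |Y|\le C(1+|\nabla\phi|).\]
Differentiating \eqref{along} once and using \eqref{comm}, we get
\begin{equation}\label{once}
\nabla_V\phi_t=\tr(P\dot H)+2\tr(PHS)+\langle b,HV\rangle+O\big((1+|\nabla\phi|)\cE\big).
\end{equation}
This holds for every unit vector $V$.

In the situation of (b) we have $|H|+|Y'|\le CW$ and $W|V|_P=|HV|_P\le|H|_P$. By Lemma \ref{taylor},
\begin{align*}
\tr F'Y''-\psi''&=\langle b,\dot HV\rangle+W^2D_p^2\cH(V,V)+O(W\tau^2)\\
&\le\langle b,\dot HV\rangle+CW(\tau|H|_P+\tau^2).
\end{align*}
At $s=0$ we also have
\begin{align*}
\tr P(\Theta^TH\Theta)''&=\tr(P\ddot H)+4\tr(P\dot HS)+2\tr(PS^THS)+2\tr(PH\Theta''),\\
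(e^{-sD}Ye^{sD})''&=Y''+2[Y',D]+[[Y,D],D].
\end{align*}
Since $(1+|\zeta|)^2\le W$, we have $|\tr(PH\Theta'')|\le CW\tau|H|_P$ and $|[[Y,D],D]|\le CW$. Differentiate \eqref{along} twice, and use concavity of $F$ and \eqref{comm}. This gives
\begin{equation}\label{twice}
\begin{aligned}
\nabla^2\phi_t(V,V)\le{}&\tr(P\ddot H)+4\tr(P\dot HS)+2\tr(PS^THS)\\
&+\langle b,\dot HV\rangle+CW(\cE+\tau|H|_P).
\end{aligned}
\end{equation}

\emph{Step 3: the function $h$.} Let $\hat S\xi=S\xi+\langle\xi,SV\rangle V$, the component of $S\xi$ orthogonal to $V$. Then
\begin{equation}\label{hat}
\begin{gathered}
|\hat S|_P^2=|S|_P^2-|SV|_P^2,\\
\tr(PA\hat S)=\tr(PAS)+\langle PAV,SV\rangle\quad\text{for symmetric }A.
\end{gathered}
\end{equation}
Extend $V$ to the time-independent unit vector field
\[\tilde V(\exp_{z_0}\xi)=\frac{V+\hat S\xi}{|V+\hat S\xi|}.\]
Along $s\mapsto\exp_{z_0}(s\xi)$, its first two covariant derivatives at $s=0$ are $\hat S\xi$ and $-|\hat S\xi|^2V$. Below we write $y=\nabla\log h$.

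For (a), take $h=\langle\nabla\phi,\tilde V\rangle$. Then $\nabla h=HV$, and the Ricci identity gives
\[\tr(P\nabla^2h)=\tr(P\dot H)+2\tr(PH\hat S)-\rho|\hat S|_P^2+O(\rho\tau^2).\]
Subtracting \eqref{once} and using \eqref{hat},
\[(\cL-\partial_t)h\ge2\langle P\nabla h,SV\rangle-\rho|\hat S|_P^2-C\rho\cE .\]
Hence
\[(\cL-\partial_t)\log h\ge-|y-SV|_P^2+2|SV|_P^2-|S|_P^2-C\cE ,\]
and (a) follows from \eqref{Sest}.

For (b), take $h=H(\tilde V,\tilde V)$. The Ricci identities give $\nabla h=\dot HV+O(1)$ and
\begin{align*}
\tr(P\nabla^2h)={}&\tr(P\ddot H)+4\tr(P\dot H\hat S)+2\tr(P\hat S^TH\hat S)\\
&-2W|\hat S|_P^2+O(W\tau^2+\tau|S|_P).
\end{align*}
Because $HV=WV$, we have $\tr(PS^THS)=\tr(P\hat S^TH\hat S)+W|SV|_P^2$. Subtracting \eqref{twice} and using \eqref{Sest} and \eqref{hat},
\[(\cL-\partial_t)h\ge4\langle P\nabla h,SV\rangle-2W|S|_P^2-CW(\cE+\tau|H|_P).\]
Hence
\[(\cL-\partial_t)\log h\ge-|y-2SV|_P^2+4|SV|_P^2-2|S|_P^2-C(\cE+\tau|H|_P),\]
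and (b) follows from \eqref{Sest}.
\end{proof}

\begin{theorem}\label{C2}
If $\nabla\phi$ is bounded on $M\times[0,T)$, then so is $\nabla^2\phi$.
\end{theorem}

\begin{proof}
Constants may now depend on $\sup|\nabla\phi|$. In particular $v$ is bounded. From \eqref{once} with $\zeta=0$ and the Ricci identity,
\begin{equation}\label{boch}
(\cL-\partial_t)\tfrac12|\nabla\phi|^2\ge|H|_P^2-C\tau|H|_P-C\tau^2 .
\end{equation}
For $T'<T$ consider, on the part of $M\times[0,T']$ where $W>0$,
\[Q=\log W+\tfrac\epsilon2|\nabla\phi|^2+\eta .\]
Here $\eta$ is given by Lemma \ref{weight}, and $\epsilon\in(0,1)$ and $C_1$ are chosen below. It suffices to bound $W$ at a maximum point of $Q$ with $t_0>0$.

At this point let $V$ be a unit eigenvector for $W$, and take $\zeta=-\frac12\nabla\eta$. This vector is bounded, so we may assume $W\ge(1+|\zeta|)^2$. Then
\[\cE\le\tau^2+\tau|\nabla\eta|_P+\tau|H|_P .\]
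We may replace $W$ in $Q$ by the function $h$ of Lemma \ref{rot}(b). At the maximum, $\nabla\log h-2\zeta=-\epsilon H\nabla\phi$. Together with \eqref{boch}, the lemma gives
\[0\ge(\epsilon-C\epsilon^2)|H|_P^2-C\tau|H|_P-C\tau^2-C\tau|\nabla\eta|_P+(\cL-\partial_t)\eta,\]
with $C$ independent of $\epsilon$ and $\eta$. Fix $\epsilon$ small. For a suitable $C_1$ independent of $\eta$,
\[0\ge\tfrac\epsilon2|H|_P^2-C_1\tau^2-C_1\tau|\nabla\eta|_P+(\cL-\partial_t)\eta\ge\big(\tfrac\epsilon2W^2-R\big)P_0 .\]
Thus $W^2\le2R/\epsilon$.
\end{proof}

\section{Gradient Estimates}\label{G}

We first bound $\bphi$ and show that its time slices are precompact in $C^0(M)$. Both facts follow from an Alexandrov--Bakelman--Pucci argument in the manner of \cite{Bl,Sz}. For related elliptic stability estimates, due to Dinew--Ko\l odziej, Cheng--Xu and Guo--Song, see \cite{GS}. Fix $C_0$ with $|b|\le(C_0-1)\tau^2$.

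\begin{lemma}\label{abp}
Fix a time $t$, and let $U\in C^2(M)$, $0<\delta\le1$ and $R>0$. Put $\Omega=\{U\ge\max U-\delta\}$. Suppose that
\[\cL U\ge C_0\delta\tau^2-RP_0\]
at all points of $\Omega$ where $|\nabla U|\le\delta$. Then $\operatorname{vol}\Omega\ge c(\delta,R)>0$.
\end{lemma}

\begin{proof}
At such a point, suppose also that $\nabla^2U\le\delta g$. Then
\[\tr P(\delta g-\nabla^2U)=\delta\tau^2-\cL U+\langle b,\nabla U\rangle\le RP_0,\]
so $0\le\delta g-\nabla^2U\le Rg$.

Take a unit coordinate ball, from a uniform family, centered at a maximum point of $U$. Let $\delta'=c\delta$ with $c$ small. For $|q|\le\delta'/2$, the function $U-\delta'|x|^2-q\cdot x$ has an interior maximum on this ball. That point lies in $\Omega$ and satisfies $|\nabla U|\le\delta$ and $\nabla^2U\le\delta g$. So $|D^2U|\le C(1+R)$ there. The map $x\mapsto DU-2\delta'x$ sends the set of these points onto the ball of radius $\delta'/2$, with bounded Jacobian. The area formula gives the claim.
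\end{proof}

\begin{proposition}\label{C0}
We have $|\bphi|\le C$ on $M\times[0,T)$. Every sequence $t_k\in[0,T)$ has a subsequence along which $\bphi(\cdot,t_k)$ converges uniformly.
\end{proposition}

\begin{proof}
By \eqref{lap}, at each time $\Delta\phi+\langle b_0,\nabla\phi\rangle\ge-C$ for a uniformly bounded vector field $b_0$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along a chain of balls, gives
\[\int_M(\max_M\phi-\phi)^{\alpha}\,\omega^n\le C\]
for some $\alpha>0$. By Lemma \ref{sub}, Lemma \ref{abp} applies to $U=v$ with a small fixed $\delta$. Hence $\phi\le\min_M\phi+C$ on a set of volume at least $c$. These two facts bound the oscillation of $\phi(\cdot,t)$, and therefore $\bphi$.

Multiply \eqref{lap} by $\phi-\min_M\phi$ and integrate. This bounds $\bphi(\cdot,t)$ in $W^{1,2}$. After passing to a subsequence, $u_k=\bphi(\cdot,t_k)$ is Cauchy in $L^1$, and $r_k=\int_M\phi(\cdot,t_k)\,\omega^n$ has a limit in $[-\infty,\infty]$.

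Suppose that $u_k$ is not uniformly Cauchy. Then there are $\epsilon_0>0$ and arbitrarily large $j,k$ for which $\varphi=u_j-u_k$ satisfies $\max\varphi\ge3\epsilon_0$. Take $\eta$ from Lemma \ref{weight}, with $C_1$ at least the constant in \eqref{slices}. Fix $\epsilon>0$ with $\epsilon\sup\eta\le\epsilon_0$. At time $t_k$ put $U=\varphi+\epsilon\eta$. If $\delta\le\epsilon_0$, then $\varphi\ge\epsilon_0$ on $\Omega=\{U\ge\max U-\delta\}$.

Apply \eqref{slices} at time $t_k$, with $w=\phi(\cdot,t_j)$. On $\Omega$ we have $\phi-w\le r_k-r_j$. So the integral in \eqref{slices} tends to zero uniformly on $\Omega$ as $j,k\to\infty$. Indeed, $\mu$ is bounded, which settles the case where $\lim r_k$ is finite, and $\mu$ is integrable, which settles the other case.

Where $|\nabla U|\le\delta$ we have $|\nabla\varphi|_P\le\epsilon|\nabla\eta|_P+\delta\tau$. At such points of $\Omega$, therefore,
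\[\cL U\ge(\epsilon-C\delta-o(1))\tau^2+\epsilon\kappa-C-\epsilon RP_0 .\]
Choose $\kappa\ge C/\epsilon$ and $\delta$ small compared with $\epsilon$. For large $j,k$, Lemma \ref{abp} gives $\operatorname{vol}\Omega\ge c>0$, with $c$ independent of $j,k$. Then $\|u_j-u_k\|_{L^1}\ge c\epsilon_0$, a contradiction.
\end{proof}

The quadratic weight in the next proof is that of Guo--Song \cite{GS}.

\begin{theorem}\label{C1}
The gradient $\nabla\phi$ is bounded on $M\times[0,T)$.
\end{theorem}

\begin{proof}
Otherwise there are $t_k\to T$ such that
\[G_k:=\max_M|\nabla\phi(\cdot,t_k)|=\max_{M\times[0,t_k]}|\nabla\phi|\to\infty .\]
By Proposition \ref{C0} we may assume that $\bphi(\cdot,t_k)$ converges uniformly.

Let $C_1$ be a constant depending only on the data, to be specified in \eqref{final}. Take $\eta$ from Lemma \ref{weight}, and put $A=1+\sup L\eta$. Fix $\delta$ by $\frac1{2\delta}=3A^2+2$. Since $\bphi_t$ is bounded, we can fix $w=\bphi(\cdot,t_j)$ and $\delta'>0$ such that, for all large $k$, we have $t_k>\delta'$ and
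\[\varphi:=w-\bphi\quad\text{satisfies}\quad|\varphi|\le\delta\ \text{ on }M\times[t_k-\delta',t_k].\]
Let $\Phi=(\varphi+\delta)^2/(4\delta)$. As a function of $\varphi$ it satisfies $0\le\Phi\le1$, $0\le\Phi'\le1$ and $\Phi''=\frac1{2\delta}$. By \eqref{slices} and the integrability of $\mu$,
\begin{equation}\label{Phi}
(\cL-\partial_t)\Phi\ge\big(\tfrac1{2\delta}-1\big)|\nabla\varphi|_P^2-C\tau^2,
\end{equation}
with $C$ independent of $\eta$, $\delta$ and $w$.

Choose $\kappa$ with $\kappa\delta'>\sup\eta+1$. On $M\times[t_k-\delta',t_k]$ consider
\[Q=\log|\nabla\phi|+\eta+\Phi+\kappa(t-t_k).\]
We have $\max Q\ge\log G_k$, while $Q<\log G_k$ at $t=t_k-\delta'$. So the maximum is attained at a later time, at a point where
\[\rho=|\nabla\phi|\ge e^{-\sup\eta-1}G_k .\]

At that point apply Lemma \ref{rot}(a) with
\[\zeta=-L\eta\,\nabla(\ub-w)=-\nabla\eta+L\eta\,\nabla\varphi,\]
and replace $|\nabla\phi|$ in $Q$ by $h$. The first order condition gives
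\[\nabla\log h-\zeta=-(L\eta+\Phi')\nabla\varphi,\qquad\text{so}\qquad|\nabla\log h-\zeta|_P\le A|\nabla\varphi|_P .\]
The vector $\zeta$ is bounded independently of $k$, and $|V|_P\le(|\nabla\varphi|_P+\tau|\nabla w|)/\rho$. For large $k$ we thus have $|\zeta|^2|V|_P\le\tau+|\nabla\varphi|_P$, and so
\[\cE\le2\tau^2+\tau|\nabla\eta|_P+2A\tau|\nabla\varphi|_P .\]
Use $2CA\tau|\nabla\varphi|_P\le C^2\tau^2+A^2|\nabla\varphi|_P^2$ and add \eqref{Phi}. We obtain
\begin{equation}\label{final}
\begin{aligned}
0\ge{}&\big(\tfrac1{2\delta}-1-3A^2\big)|\nabla\varphi|_P^2\\
&-C_1\tau^2-C_1\tau|\nabla\eta|_P-\kappa+(\cL-\partial_t)\eta .
\end{aligned}
\end{equation}
Here $C_1$ depends only on the constants in Lemma \ref{rot}(a) and \eqref{Phi}, so it can indeed be fixed first.

By Lemma \ref{weight}, $0\ge|\nabla\varphi|_P^2-RP_0$, with $R$ independent of $k$. Hence $\rho\le\sqrt R+\max|\nabla w|$, which contradicts $G_k\to\infty$.
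\end{proof}

\section{Long-time existence of solutions}\label{L}

By Proposition \ref{time} and Theorems \ref{C2} and \ref{C1}, the quantities $\phi_t$, $\nabla\phi$ and $\nabla^2\phi$ are bounded on $M\times[0,T)$. By \eqref{level}, $F(Z[\phi])=\psi[\phi]+\phi_t$ stays in a compact subinterval of $(\sup_{\partial\Gamma}f,\sup_\Gamma f)$. So $Z[\phi]$ stays in a compact, unitarily invariant set $\mathcal K\subset\{Z\in\cG:F(Z)<\sup f\}$. By Lemma \ref{ell}, $P_0\ge c$ on $\mathcal K$.

The function
\[\tilde F(Z')=\min_{Z\in\mathcal K}\big\{F(Z)+\tr F'(Z)(Z'-Z)\big\}\]
is concave, is defined for all Hermitian $Z'$, and agrees with $F$ on $\mathcal K$. Thus
\[\phi_t=\tilde F(D_{\pi\nabla^2\phi}+Y[\phi])-\psi[\phi]\]
is a concave, uniformly parabolic equation in the real Hessian. By interpolation, $\nabla\phi$ is uniformly H\"older continuous in space and time. Hence so are $Y[\phi]$ and $\psi[\phi]$.

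Solutions of concave uniformly parabolic equations with H\"older coefficients satisfy an interior $C^{2+\alpha,1+\alpha/2}$ estimate in terms of their supremum norm. This is the Evans--Krylov theorem in the form proved in \cite{Wa}; see also \cite{Li}. We apply it on time intervals of fixed length, after subtracting a constant from $\phi$. We then differentiate \eqref{flow} and use Schauder estimates. All derivatives of $\bphi$ and $\phi_t$ are therefore bounded, uniformly for $t\in[\min(1,T/2),T)$.

If $T<\infty$, then $\phi(\cdot,t)$ converges smoothly as $t\to T$ to a function whose form $Z$ lies in $\mathcal K$. The flow can be continued from this function, contradicting maximality. Hence $T=\infty$.

\section{Convergence of the solution}\label{C}

We now finish the proof of Theorem \ref{main}. In view of Section \ref{L}, uniform convergence of $\phi_t$ or $\bphi$ implies convergence in $C^\infty$.

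\emph{Convergence of $\phi_t$.} By \eqref{lin}, the quantities $\max_M(\phi_t)_+$ and $\max_M(\phi_t)_-$ are non-increasing. Call their limits $\ell_+$ and $\ell_-$. If both vanish, then $\phi_t\to0$.

Suppose $\ell_+>0$. Any sequence of translates $\phi_t(\cdot,t_k+\cdot)$, with $t_k\to\infty$, subconverges smoothly to a function on $M\times\mathbb R$. The limit solves a linear uniformly parabolic equation with non-positive zero order coefficient, and its spatial maximum equals $\ell_+$ at every time. By the strong maximum principle it is identically $\ell_+$. Hence $\phi_t\to\ell_+$. The case $\ell_->0$ is symmetric. In all cases $\phi_t$ tends to a constant $a$.

Let $r(t)=\int_M\phi\,\omega^n$, so that $r'(t)\to a$. There are two cases.

\emph{Case 1: $r(t_k)$ is bounded for some sequence $t_k\to\infty$.} Then $a=0$. A subsequence of $\phi(\cdot,t_k)$ converges to an admissible stationary solution $\phi_\infty$ with values in $\cI$.

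At a positive spatial maximum of $\phi-\phi_\infty$, use the first inequality in \eqref{conc} with $Z=Z[\phi_\infty]$, together with \eqref{mono}. This gives $\phi_t\le0$. At a negative spatial minimum, the same argument with $Z=Z[\phi]$ gives $\phi_t\ge0$. So $\max_M|\phi-\phi_\infty|$ is non-increasing, and it tends to zero. This is alternative (i).

\emph{Case 2: $|r(t)|\to\infty$.} By continuity $r(t)$ tends to $+\infty$ or to $-\infty$, and so does $\phi$, uniformly. The limits $X^\pm$ and $\psi^\pm$ exist because $\mu$ is integrable. They are smooth because the derivatives of $X$ and $\psi$ are bounded for bounded $p$. Every limit point of $\bphi$ is an admissible solution of \eqref{limit} with mean zero.

Let $u_1,u_2$ be two such limit points. With $P$ evaluated at $Z^\pm[u_1]$, \eqref{conc} gives
\begin{equation}\label{uniq}
\tr\big(P\nabla^2(u_2-u_1)\big)+\langle b_1,\nabla(u_2-u_1)\rangle\ge0
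\end{equation}
for a bounded vector field $b_1$. The strong maximum principle gives $u_1=u_2$. So $\bphi$ converges, and alternative (ii) holds. This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Case (B) applies with $\cI=\mathbb R$, $\mu=0$ and $\ub=\phi_0$. If $(u_1,a_1)$ and $(u_2,a_2)$ are solutions with $a_2\ge a_1$, then \eqref{uniq} holds with right side $a_2-a_1$. So $u_2-u_1$ is constant and $a_1=a_2$.
\end{proof}

\begin{remark}\label{barriers}
Suppose \eqref{mono} holds for all $r$. Suppose also that there are admissible functions $\phi_-\le\phi_0\le\phi_+$ on $M$ with $F(Z[\phi_-])\ge\psi[\phi_-]$ and $F(Z[\phi_+])\le\psi[\phi_+]$. The comparison in Case 1 shows that $\phi_-\le\phi\le\phi_+$. So we may take $\cI=[\min\phi_-,\max\phi_+]$, and (i) holds. For example, if $X$ is independent of $r$ and $\psi=\psi_0(z,p)+r$, one can use $\phi_\pm=\phi_0\pm C$.
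\end{remark}

\section{Examples}\label{X}

Let $M=\mathbb C^n/(2\pi\mathbb Z)^{2n}$, $\omega=\frac{\sqrt{-1}}4\sum dz_j\wedge d\bar z_j$ and $x=\operatorname{Re}z_1$. The normalization of the volume plays no role here. For $u=u(x)$, the eigenvalues of $\ddb u$ are $u'',0,\dots,0$.

In each example $X$ has the form \eqref{partial}, the data depend only on $x$ and $\phi_x$, and $\phi_0=0$. By uniqueness, the solution depends only on $x$ and $t$.

\begin{example}[Superlinear growth]\label{ex1}
Let $q>1$ and $\Gamma=\{\sigma_1>0\}$. Put $f=\vartheta(\sigma_1/m)$, where $\vartheta(s)=s+\log s$, and
\[\chi=\tfrac1n\big(\beta_1(x)(1+\phi_x^2)^{q/2}+\beta_2(x)\big)\omega .\]
For a large constant $B$, choose smooth periodic functions $\beta_1,\beta_2,\psi$ of $x$, with $|\beta_1|\le1$ and $\beta_2\ge2$, such that
\[
(\beta_1,\beta_2,\psi)=
\begin{cases}
(1,\ 2+B,\ \vartheta(2))&\text{on }[0,1],\\
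(-1,\ 2,\ \vartheta(2+B))&\text{on }[2,3].
\end{cases}
\]
Then $\phi_0=0$ is admissible, and (A) holds. If $\bphi$ converged to an admissible solution $u$ of the elliptic equation, then $y=u'$ would satisfy
\[y'+\beta_1(1+y^2)^{q/2}+\beta_2=\vartheta^{-1}(\psi+a).\]
If $a\le0$, then $y'\le-(1+y^2)^{q/2}-B$ on $[0,1]$. If $a\ge0$, then $y'\ge(1+y^2)^{q/2}+B$ on $[2,3]$. In either case
\[1\le\int_{\mathbb R}\frac{dy}{(1+y^2)^{q/2}+B},\]
which is false for large $B$. So the growth rate in \eqref{growth} cannot be raised to any power $q>1$.

For $q<2$ these data satisfy the hypotheses of the main theorem of \cite{G21}, with the growth bounds read, as they are used there, for $|d\phi|\ge1$. The difficulty lies in the gradient estimate of that paper. Its good term carries the factor $(1+\sup\phi-\phi)^{-2}$, which is not known to be bounded below.
\end{example}

\begin{example}[Failure of \eqref{mtw}]\label{ex2}
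This is modelled on the classical example of Heinz and Lewy. Let $K<n$, $f=\log\sigma_N$ and $\psi=m\log(1+\frac12\cos x)$. For small $\epsilon$, choose a smooth function $\beta(x,y)\in[0,1]$ which vanishes at $(\frac\pi2,\frac14)$ and equals $1$ outside the square $\{|x-\frac\pi2|<\epsilon,\ |y-\frac14|<\epsilon\}$. With $\beta=\beta(x,\phi_x)$, let
\[\chi=\operatorname{diag}\Big(1-\tfrac{K-1}K\beta,\ \tfrac\beta K,\dots,\tfrac\beta K\Big).\]
All the hypotheses of case (B) hold except \eqref{mtw}. The flow is
\[\phi_t=m\log(1+\phi_{xx})+(N-m)\log\beta(x,\phi_x)-\psi .\]

Suppose the conclusion of Theorem \ref{main} held. Admissibility prevents $\phi_x(\frac\pi2,t)$ from reaching $\frac14$, so the limit satisfies $u'(\frac\pi2)\le\frac14$. The increasing function $y=x+u'$ satisfies
\[y'=e^{a/m}\big(1+\tfrac12\cos x\big)\beta^{-(N-m)/m}.\]
On the set where $\beta(x,u')<1$, the values of $y$ lie in an interval of length $4\epsilon$. So $y'-e^{a/m}(1+\frac12\cos x)$ is non-negative and has integral at most $4\epsilon$ over a period. Since $\int_0^{2\pi}y'=2\pi$, we get $e^{a/m}=1+O(\epsilon)$. As $u'$ has mean zero, it follows that $u'=\frac12\sin x+O(\epsilon)$. This contradicts $u'(\frac\pi2)\le\frac14$.
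\end{example}

\begin{example}[Loss of admissibility]\label{ex3}
Let $f=\sigma_1/m$ on $\{\sigma_1>0\}$, $\chi=\omega/n$ and $\psi=3+2\cos x$. Then $\sup_{\partial\Gamma}f=0<\inf\psi$, but the first line of \eqref{level} fails. The solution is
\[\phi=-2t-2(1-e^{-t})\cos x .\]
Thus $f=1+2(1-e^{-t})\cos x$, and $\phi$ ceases to be admissible at $t=\log2$.
\end{example}

\end{document}
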